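\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\overline{\mathbb L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\newenvironment{pf}{\noindent{\sl proof.}\ }{\hfill$\square$\medskip}

\title{Minimal Profree Lie Models: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note concerns the Lie algebra counterpart of Sullivan's minimal model
$$(\land Z,d)\stackrel{\simeq}{\longrightarrow}A_{PL}(X)$$
of a path connected space $X$ (\cite{S}). When nothing is assumed about $\pi_1(X)$ or the Betti numbers of $X$, the relevant Lie algebras carry a topology. F\'elix and Halperin \cite{FH} use \emph{enriched dgl's}, that is, inverse limits
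$$(L,\partial)=\varprojlim_\alpha\,(L_\alpha,\partial_\alpha)$$
of finite dimensional nilpotent differential graded Lie algebras in degrees $\geq 0$. The continuous cochains on $L$ form a Sullivan algebra $\land V_L$. If $L$ is the completion $\LL_T$ of a free Lie algebra it is called \emph{profree}, and it is \emph{minimal} if $\partial$ has no linear part.

\head{Definition.} A \emph{profree dgl model} of a commutative differential graded algebra (cdga) $A$ consists of a profree dgl $L$ and a quasi-isomorphism $m:\land V_L\to A$.

\medskip
The central result of \cite{FH}, Theorem 4 there and Theorem \ref{main} here, says that
\begin{itemize}
\item every cdga with $H^0=\Q$ has a minimal profree dgl model, unique up to isomorphism;
\item a cdga morphism is represented, between any two profree models, by exactly one homotopy class of dgl morphisms, and quasi-isomorphisms correspond to homotopy equivalences.
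\end{itemize}
For $A=A_{PL}(X)$ the generators of the minimal model are dual to $H^{\geq1}(X;\Q)$, and its homology is the homotopy Lie algebra of $X$.

We prove this theorem with three short arguments. In \S2, Euler's identity for homogeneous polynomials shows that the cohomology of a profree Lie algebra vanishes in wedge degrees $\geq2$. In \S3, one induction deforms a cdga morphism into the dual of a dgl morphism, relative to an ideal. Two choices of the ideal give the surjectivity and the injectivity of
$$[L,E]\longrightarrow[\land V_E,\land V_L],\qquad L\mbox{ profree}.$$
In \S4, an induction on bracket length produces the minimal model directly. The only homotopy theory we quote is Sullivan's, as recalled in the Conventions. No result of \cite{FH} is used.

Lie models go back to Quillen \cite{Q} and, for nilpotent spaces of finite type, to Neisendorfer \cite{N}; finite complexes are treated in \cite{BFMT}. Two approaches cover the present generality. Lazarev and Markl \cite{LM}, adapting Hinich \cite{Hi}, put a model structure on inverse limits of finite dimensional nilpotent dgl's, prove a Quillen equivalence with cdga's by Koszul duality, and construct minimal models. The proof in \cite{FH} passes through a cohomological characterization of profree Lie algebras, free products, and factorization and lifting theorems for profree extensions. The proof below needs none of these, and it uses no bar construction, enveloping algebra or homotopy transfer.

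Several of its ingredients are not new. The induction in \S4 is that of \cite[\S15]{FH}, reorganized by bracket length; it is a dual form of Chen's formal connection (\cite{C}, \cite{Ha}) and a relative of the perturbation argument of \cite{HS}. The device of lowering the top wedge degree of a cycle also appears in \cite[\S15]{FH}, and the absolute case of Proposition \ref{deform} is part of \cite[Proposition 14.10]{FH}. The vanishing in \S2 is classical for free Lie algebras, where it is usually deduced from the Poincar\'e--Birkhoff--Witt theorem (\cite[Chapter 7]{W}); for profree ones see \cite[Theorem 1]{FH}. Our contribution is to obtain this vanishing by the Euler contraction, familiar from the algebraic Poincar\'e lemma, and to replace the homotopy theory of enriched dgl's by the single relative statement, Proposition \ref{deform}.

\head{Conventions}
\begin{itemize}
\item The ground field is $\Q$, $V^\vee$ is the graded dual of $V$, and $s$ is suspension. A cdga is non-negatively graded and satisfies $H^0=\Q$. An augmentation ideal is denoted by $A^+$.

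\item $\land V$ is the free graded commutative algebra on $V=V^{\geq1}$, and $\land^kV$ is its part of \emph{wedge degree} $k$. A cdga $(\land V,d)$ is a \emph{Sullivan algebra} if $V$ is the union of the subspaces
$$V(0)=0,\qquad V(n+1)=V\cap d^{-1}(\land V(n)).$$
The components of $d$ raising wedge degree by $0$ and $1$ are $d_0$ and $d_1$.

\item As in \cite[\S14.3]{FH}, homotopies of cdga morphisms are based. For $A$ augmented put $A[t,dt]=\Q\oplus(A^+\otimes\land(t,dt))$, where $\deg t=0$, and let $\varepsilon_0,\varepsilon_1:A[t,dt]\to A$ be evaluation at $t=0,1$. A \emph{homotopy} from $\psi_0$ to $\psi_1$ is a morphism $\Psi:\land W\to A[t,dt]$ with $\varepsilon_i\Psi=\psi_i$.

\item We use the following classical facts (\cite[\S\S4--6]{BG}, \cite[Chapter 1]{FHT}). For morphisms out of a Sullivan algebra $\land W$, homotopy is an equivalence relation, compatible with composition, and homotopic morphisms agree in cohomology. A quasi-isomorphism $A\to A'$ of augmented cdga's induces a bijection $[\land W,A]\to[\land W,A']$ of homotopy classes. Hence a morphism of Sullivan algebras is a quasi-isomorphism if and only if it is a homotopy equivalence.
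\end{itemize}

\section{Enriched dgl's and their Sullivan algebras}

A \emph{complete enriched vector space} is the degreewise inverse limit $T=\varprojlim T_\alpha$ of a directed system of surjections of finite dimensional graded vector spaces. It has the limit topology; continuous linear maps are called coherent in \cite{FH}. The functors $T\mapsto\varinjlim T_\alpha^\vee$ and $V\mapsto V^\vee$ are inverse, exact, contravariant equivalences between these spaces and all graded vector spaces.

\head{Definition.} An \emph{enriched dgl} is such a limit $L=\varprojlim L_\alpha$ of finite dimensional nilpotent dgl's in degrees $\geq0$. Morphisms are required to be continuous. If no differential is given, $L$ is a \emph{complete enriched Lie algebra}. An enriched dgl is \emph{minimal} if $\partial L$ lies in the closure of $[L,L]$.

\medskip
A complete enriched Lie algebra with any continuous differential $\partial$ is an enriched dgl, because each open ideal $J$ contains the open differential ideal $J\cap\partial^{-1}J$.

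Set $V_\alpha=(sL_\alpha)^\vee$ and $V_L=\varinjlim V_\alpha$. The Chevalley--Eilenberg algebras $\land V_\alpha$ have as their union a cdga $(\land V_L,d_0+d_1)$, with
$$\langle d_0v,sx\rangle=\pm\langle v,s\partial x\rangle\quad\mbox{and}\quad\langle d_1v;sx,sy\rangle=\pm\langle v,s[x,y]\rangle .$$
(No argument below depends on the sign convention.) It is a Sullivan algebra: refine the lower central series of $L_\alpha$ by $L_\alpha^n\supset\partial L_\alpha^n+L_\alpha^{n+1}\supset L_\alpha^{n+1}$ and take annihilators in $V_\alpha$. Transposing the defining identities shows that
\begin{itemize}
\item the continuous differentials in a complete enriched Lie algebra $L$ correspond to the derivations $d_0$ of degree $1$ with $d_0V_L\subset V_L$ and $(d_0+d_1)^2=0$;
\item the morphisms $f:L\to E$ correspond to the cdga morphisms $f^*:\land V_E\to\land V_L$ which are \emph{bihomogeneous}, meaning that they map $V_E$ into $V_L$.
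\end{itemize}

The next Lemma is standard.

\begin{lem}\label{linear}
A morphism $\psi:\land W\to\land V$ of Sullivan algebras is a quasi-isomorphism if and only if its linear part $(W,d_0)\to(V,d_0)$ is one. In particular, a morphism $f$ of enriched dgl's is a quasi-isomorphism if and only if $f^*$ is.
\end{lem}

\begin{pf}
The filtration by the ideals $\land^{\geq k}V$ is finite in each degree, and its quotients have cohomology $\land^kH(V,d_0)$. This gives ``if''. Conversely, a quasi-isomorphism has a homotopy inverse. A homotopy $\land W\to(\land V)[t,dt]$ induces a chain map $(W,d_0)\to(V,d_0)\otimes\land(t,dt)$, so homotopic morphisms induce the same map $H(W,d_0)\to H(V,d_0)$.
\end{pf}

\subsection{Profree dgl's}

Let $T=T_{\geq0}$ be a complete enriched vector space, and let $\mathbb L$ denote the free Lie algebra functor. The \emph{profree Lie algebra} on $T$ is
$$\LL_T=\varprojlim_{\alpha,n}\ \mathbb L_{T_\alpha}/\mathbb L^n_{T_\alpha},$$
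and a \emph{profree dgl} is an enriched dgl of the form $(\LL_T,\partial)$. A continuous map of degree $0$ from $T$ to a complete enriched Lie algebra $E$ extends uniquely to a morphism $\LL_T\to E$, since each composite $T\to E_\beta$ factors through some $T_\alpha$ and $E_\beta$ is nilpotent. Taking $E=\LL_T\otimes\land\epsilon$ with $\deg\epsilon=1$, we see that continuous derivations of degree $-1$ may also be prescribed freely on $T$.

Bracket length grades each $\mathbb L_{T_\alpha}/\mathbb L^n_{T_\alpha}$. For $L=\LL_T$ it therefore defines a \emph{weight} decomposition
$$V=V_L=\bigoplus_{n\geq1}V_n,$$
which we extend additively to products. The differential $d_1$ preserves weight. Moreover $V_1$ is the annihilator of $[L,L]$, so that
$$V_1=V\cap\ker d_1\quad\mbox{and}\quad V_1^\vee=sT.$$
Thus $d_0$ preserves $V_1$, and $L$ is minimal exactly when $d_0V_1=0$.

\subsection{Cylinder objects}

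\head{Definition.} A \emph{cylinder object} for $L=(\LL_T,\partial)$ is a profree dgl $C=(\LL_{T\oplus T\oplus S},\partial)$ with the following properties:
\begin{itemize}
\item the inclusions $i_0,i_1:L\to C$ given by the two copies of $T$ are dgl morphisms;
\item the map $q:C\to L$ defined by $qi_0=qi_1=\mathrm{id}$ and $q(S)=0$ is a quasi-isomorphism of dgl's.
\end{itemize}
Two morphisms $f_0,f_1:L\to E$ are \emph{homotopic} if $f_0=Fi_0$ and $f_1=Fi_1$ for some morphism $F:C\to E$ from a cylinder object.

\medskip
This is the definition of \cite[\S14.2]{FH}, since by its universal property $\LL_{T\oplus T\oplus S}$ is the completed free product of $\LL_T$, $\LL_T$ and $\LL_S$.

\begin{lem}\label{cyl}
Cylinder objects exist for all profree dgl's.
\end{lem}

\begin{pf}
Start from $\LL_{T\oplus T}$ with the differential determined by $i_0$ and $i_1$, and set $S_0=0$. When $S_{\leq n}$ has been adjoined, let $K$ be the closed subspace of cycles of degree $n$ in $\ker q$. Adjoin $S_{n+1}=sK$, with $\partial sz=z$. This changes nothing in degrees $\leq n$. In the resulting dgl, therefore, the surjection $q$ has acyclic kernel.
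\end{pf}

\section{The cohomology of a profree dgl}

\emph{In this section $L=(\LL_T,\partial)$ is a profree dgl and $V=V_L$.}

\begin{Prop}\label{vanish}
If $k\geq2$, every $d_1$-cycle in $\land^kV$ belongs to $d_1(\land^{k-1}V)$.
\end{Prop}

\begin{pf}
Only $d_1$ is involved, so we disregard $\partial$ and argue by induction on $k$.

\step{Step One. The case $k=2$.} A cycle $\Phi\in\land^2V$ lies in some $\land^2V_\alpha$. Then $\land(V_\alpha\oplus\Q y)$, with $d_1y=\Phi$, is the cochain algebra of a central extension $E\to L_\alpha$, and $E$ is finite dimensional and nilpotent. Composing $T\to L_\alpha$ with a linear section gives a continuous map $T\to E$. It extends to a morphism $g:L\to E$ lifting $L\to L_\alpha$. Hence $\Phi=g^*(d_1y)=d_1(g^*y)$.

\step{Step Two. From $k$ to $k+1$.} Let $\delta V$ be a copy of $V$ with the same degrees, and let
$$\delta:\land V\longrightarrow\Omega=\land V\otimes\delta V$$
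be the derivation of degree $0$ extending $v\mapsto\delta v$. The formula $d_1(\delta v)=\delta(d_1v)$ makes $\Omega$ a differential $(\land V,d_1)$-module, and $\delta$ a chain map. Define a $\land V$-linear map
$$e:\Omega\longrightarrow\land V,\qquad e(\delta v)=nv\quad\mbox{for }v\in V_n.$$
The derivation $e\delta$ multiplies each element of weight $n$ by $n$; this is Euler's identity. It follows that $e$ is a chain map, since for $v\in V_n$
$$e\,d_1(\delta v)=e\delta(d_1v)=n\,d_1v=d_1e(\delta v).$$

We claim that every cycle $\omega\in\land^kV\otimes\delta V$ is a boundary. Weights are positive, so $d_1(\delta V_n)\subset V\otimes\delta V_{<n}$. Write
$$\omega=\sum_j\Phi_j\,\delta v_j+\omega',$$
with the $v_j$ linearly independent in $V_n$ and $\omega'\in\land^kV\otimes\delta V_{<n}$. Then each $\Phi_j$ is a cycle, and by the induction hypothesis $\Phi_j=d_1\Theta_j$ with $\Theta_j\in\land^{k-1}V$. Subtracting $d_1(\sum\Theta_j\,\delta v_j)$ moves $\omega$ into $\land^kV\otimes\delta V_{<n}$, and the claim follows by induction on $n$.

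Now let $\Phi\in\land^{k+1}V$ be a cycle. We may suppose that it has a single weight $n>0$. By the claim, $\delta\Phi=d_1\eta$ with $\eta\in\land^{k-1}V\otimes\delta V$. Hence
$$n\Phi=e\delta\Phi=d_1(e\eta),\qquad e\eta\in\land^kV.$$
\end{pf}

\head{Definition.} A differential ideal $I\subset\land^+V$ is \emph{split} if it is the image of a linear projection of $\land^+V$ which preserves degree and wedge degree and commutes with $d_1$.

\medskip
For example, $\land^+V$ itself is split.

\begin{lem}\label{reduce}
Let $I$ be a split ideal. If $x\in V+I$ and $dx\in V\oplus\land^2V$, then $x\in V+dI$.
\end{lem}

\begin{pf}
Suppose that the top component $x_k$ of $x$ has wedge degree $k\geq2$. Then $x_k\in I$. Also $d_1x_k=0$, since this is the component of $dx$ in $\land^{k+1}V$. Proposition \ref{vanish}, followed by the projection onto $I$, gives $x_k=d_1y$ with $y\in I\cap\land^{k-1}V$. Replace $x$ by $x-dy$ and repeat.
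\end{pf}

\begin{Prop}\label{coh}
\begin{enumerate}
\item[(i)] The inclusion $(V_1,d_0)\to(\land^+V,d)$ is a quasi-isomorphism.
\item[(ii)] Let $f:L'\to L$ be a morphism of minimal profree dgl's. If $f^*$ is a quasi-isomorphism then $f$ is an isomorphism.
\end{enumerate}
\end{Prop}

\begin{pf}
(i) Apply Lemma \ref{reduce} with $I=\land^+V$. Every cycle is homologous to a cycle in $V$, and every boundary lying in $V_1$ has the form $dv$ with $v\in V$. In both cases the element of $V$ is killed by $d_1$, and so lies in $V_1$.

(ii) Write $V'=V_{L'}$. By (i) and minimality, $f^*:V_1\to V'_1$ is an isomorphism. Let $V(n)$ be the filtration of the Sullivan algebra $(\land V,d_1)$. By Proposition \ref{vanish} the sequences
$$0\to V_1\to V(n+1)\stackrel{d_1}{\longrightarrow}\land^2V(n)\cap\ker d_1\to0$$
are exact, and $f^*$ maps them to the corresponding sequences for $V'$. By induction $f^*:V(n)\to V'(n)$ is an isomorphism for all $n$. Thus $f^*$ and $f$ are isomorphisms.
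\end{pf}

\section{Homotopy classes of morphisms}

\emph{In this section $E$ is an arbitrary enriched dgl and $W=V_E$.}

\begin{Prop}\label{deform}
Let $C$ be a profree dgl, let $R=V_C$, and let $\rho:\land R\to B$ be a surjective cdga morphism whose kernel $I$ is split. Suppose that morphisms $\psi:\land W\to\land R$ and $\beta:\land W\to B$ satisfy
$$\rho\psi\sim\beta\quad\mbox{and}\quad\beta(W)\subset\rho(R).$$
Then there is a morphism $F:C\to E$ with $F^*\sim\psi$ and $\rho F^*=\beta$.
\end{Prop}

\begin{pf}
Let $G:\land W\to B[t,dt]$ be a homotopy from $\rho\psi$ to $\beta$. We construct a morphism $\Psi:\land W\to(\land R)[t,dt]$ such that
$$\rho\Psi=G,\qquad\varepsilon_0\Psi=\psi,\qquad\varepsilon_1\Psi(W)\subset R.$$
Then $\varepsilon_1\Psi$ is bihomogeneous, and so is the required $F^*$.

Assume that $\Psi$ is defined on $\land W(n)$, and let $w$ be a basis element of a complement of $W(n)$ in $W(n+1)$. Lift $Gw$ to $y\in\land^+R\otimes\land(t,dt)$. After adding an element of $I$ to $y$ we have $\varepsilon_0y=\psi w$. Now $dy-\Psi(dw)$ is a cycle in the acyclic complex
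$$I\otimes\ker\big(\varepsilon_0:\land(t,dt)\to\Q\big).$$
Correcting $y$ by an element of this complex, we obtain
\begin{equation}\label{three}
\rho y=Gw,\qquad\varepsilon_0y=\psi w,\qquad dy=\Psi(dw).
\end{equation}

Put $x=\varepsilon_1y$. Since $\rho x=\beta w\in\rho(R)$, we have $x\in R+I$. Since $dw\in W(n)\oplus\land^2W(n)$, we have $dx=\varepsilon_1\Psi(dw)\in R\oplus\land^2R$. Lemma \ref{reduce} therefore provides $b\in I$ with $x-db\in R$. Set
$$\Psi w=y-d(tb).$$
This element still satisfies (\ref{three}), and $\varepsilon_1\Psi w=x-db\in R$.
\end{pf}

\begin{Theorem}\label{classes}
Let $L$ be a profree dgl.
\begin{enumerate}
\item[(i)] Every morphism $\land V_E\to\land V_L$ is homotopic to $f^*$ for some $f:L\to E$.
\item[(ii)] Two morphisms $f_0,f_1:L\to E$ are homotopic if and only if $f_0^*\sim f_1^*$.
\end{enumerate}
Consequently, homotopy of morphisms from profree dgl's is an equivalence relation compatible with composition, and $f\mapsto f^*$ induces a bijection
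$$[L,E]\stackrel{\cong}{\longrightarrow}[\land V_E,\land V_L].$$
\end{Theorem}

\begin{pf}
(i) This is Proposition \ref{deform} with $C=L$ and $B=\Q$.

(ii) Suppose that $f_j=Fi_j$ for a morphism $F:C\to E$ from a cylinder object. By Lemma \ref{linear}, $q^*$ is a homotopy equivalence. Since $i_0^*q^*=i_1^*q^*$, it follows that $i_0^*\sim i_1^*$, and hence $f_0^*\sim f_1^*$.

Conversely, suppose that $f_0^*\sim f_1^*$. Take any cylinder object $C$ (Lemma \ref{cyl}) and set
$$\rho=(i_0^*,i_1^*):\land V_C\longrightarrow B=\land V_L\times_\Q\land V_L.$$
For $j=0,1$, let $r_j:C\to L$ be the morphism of Lie algebras which is the identity on the $j$-th copy of $T$ and vanishes on the other copy and on $S$. Then $\sigma(x,y)=r_0^*x+r_1^*y$ defines a linear section $B^+\to\land^+V_C$ of $\rho$, which preserves wedge degree and commutes with $d_1$. Thus $\rho$ is surjective, $\rho(V_C)=V_L\oplus V_L$, and the projection $\mathrm{id}-\sigma\rho$ shows that $\ker\rho$ is split. With $\psi=(f_0q)^*$ we have
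$$\rho\psi=(f_0^*,f_0^*)\sim(f_0^*,f_1^*).$$
Proposition \ref{deform} gives $F:C\to E$ with $\rho F^*=(f_0^*,f_1^*)$. In other words, $Fi_0=f_0$ and $Fi_1=f_1$.
\end{pf}

\section{The minimal model of a cdga}

In parts (ii) and (iii) below, the cdga's are augmented and $\varphi$ preserves the augmentations, as the definition of homotopy requires.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[(i)] Every cdga $A$ with $H^0(A)=\Q$ admits a profree dgl model which is minimal.
\item[(ii)] Let $(L,m)$ and $(L',m')$ be profree dgl models of $A$. Exactly one homotopy class of morphisms $f:L'\to L$ satisfies $m'f^*\sim m$. These morphisms are homotopy equivalences, and they are isomorphisms when $L$ and $L'$ are minimal.
\item[(iii)] Let $(L,m)$ and $(L',m')$ be profree dgl models of $A$ and $A'$, and let $\varphi:A\to A'$ be a morphism. Exactly one homotopy class of morphisms $f:L'\to L$ makes
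$$\xymatrix{\land V_L\ar[r]^-m\ar[d]_{f^*}&A\ar[d]^\varphi\\ \land V_{L'}\ar[r]^-{m'}&A'}$$
commute up to homotopy. Such an $f$ is a homotopy equivalence precisely when $\varphi$ is a quasi-isomorphism.
\end{enumerate}
\end{Theorem}

\begin{pf}
(i) Choose a graded space of cycles $V_1\subset A$ mapping isomorphically onto $H^{\geq1}(A)$. Define $T$ by $sT=V_1^\vee$, and let $(\land V,d_1)$ be the cochain algebra of $\LL_T$. We construct
$$d_0:V_n\to V_{<n}\quad\mbox{and}\quad m:V_n\to A$$
by induction on $n$, so that $d=d_0+d_1$ is a differential in $\land V_{\leq n}$ and $m:\land V_{\leq n}\to A$ is a cdga morphism. On $V_1$, let $d_0$ be zero and let $m$ be the inclusion.

Let $v$ be a basis element of $V_n$, $n\geq2$. The element $d(d_1v)=d_0d_1v$ is a $d$-cycle in $\land^2V_{<n}$, and hence a $d_1$-cycle. All its terms have weight $<n$. By Proposition \ref{vanish} it equals $-d_1u$ for some $u\in V_{<n}$. Put
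$$\Phi=d_1v+u\in\land V_{<n}.$$
Then $d\Phi=d_0u$ is a cycle in $V$, and so lies in $V_1$. Its image $m(d\Phi)=d(m\Phi)$ is a boundary in $A$, so $d\Phi=0$ by the choice of $V_1$. Thus $m\Phi$ is a cycle, and we can write $m\Phi=mz+da$ with $z\in V_1$ and $a\in A$. Set
$$d_0v=u-z\quad\mbox{and}\quad mv=a.$$
Then $dv=\Phi-z$ is a cycle and $m(dv)=d(mv)$, which completes the induction.

The resulting $d_0$ is dual to a differential in $\LL_T$, and this dgl is minimal since $d_0V_1=0$. By Proposition \ref{coh}(i) and the choice of $V_1$, $m$ is a quasi-isomorphism.

(iii) Theorem \ref{classes} and composition with $m'$ give bijections
$$[L',L]\stackrel{\cong}{\longrightarrow}[\land V_L,\land V_{L'}]\stackrel{\cong}{\longrightarrow}[\land V_L,A'].$$
The class of $f$ is the preimage of the class of $\varphi m$. Next, $\varphi$ is a quasi-isomorphism if and only if $f^*$ is one, that is, if and only if $f^*$ has a homotopy inverse. By Theorem \ref{classes}(i) such an inverse can be taken of the form $g^*$. By Theorem \ref{classes}(ii), $g^*$ is a homotopy inverse of $f^*$ if and only if $g$ is a homotopy inverse of $f$.

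(ii) Apply (iii) to $\varphi=\mathrm{id}_A$, and then Proposition \ref{coh}(ii).
\end{pf}

\head{Remark.} Augmentations matter only for the uniqueness of the class of $f$. Without them, the unbased lifting lemma gives $\psi:\land V_L\to\land V_{L'}$ with $m'\psi$ freely homotopic to $\varphi m$. Theorem \ref{classes}(i) replaces $\psi$ by some $f^*$, and the rest of the proof is unchanged. In particular the minimal model of any cdga is unique up to isomorphism.

\section{Models of enriched dgl's and of spaces}

We end with the two consequences announced in the introduction of \cite{FH}.

\head{Corollary 1.} {\sl Every enriched dgl $E$ receives a quasi-isomorphism from a minimal profree dgl, and the latter is unique up to isomorphism.}

\medskip
\begin{pf}
Let $m:\land V_L\to\land V_E$ be a minimal profree dgl model of $\land V_E$. By Theorem \ref{classes}(i), $m$ has a homotopy inverse of the form $g^*$, and $g:L\to E$ is a quasi-isomorphism by Lemma \ref{linear}. If $g':L'\to E$ is another such quasi-isomorphism, a homotopy inverse of $(g')^*$ makes $L'$ a minimal model of $\land V_E$. Now apply Theorem \ref{main}(ii).
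\end{pf}

Let $(\land Z,d)$ be the minimal Sullivan model of a path connected pointed space $X$. The \emph{homotopy Lie algebra} $L_X$ is defined by $sL_X=Z^\vee$, with bracket dual to $d_1$.

\head{Corollary 2.} {\sl The cdga $A_{PL}(X)$ has a minimal profree dgl model $L=(\LL_T,\partial)$, unique up to isomorphism. There are isomorphisms
$$sT\cong H^{\geq1}(X;\Q)^\vee\quad\mbox{and}\quad H(L,\partial)\cong L_X,$$
the second being an isomorphism of complete enriched Lie algebras.}

\medskip
\begin{pf}
Theorem \ref{main} and Proposition \ref{coh}(i) give everything except the last isomorphism. Lift the Sullivan model of $X$ through $m$, up to homotopy, to a quasi-isomorphism $\psi:\land Z\to\land V_L$. Let $\psi_k:Z\to\land^kV_L$ be its components. By Lemma \ref{linear}, $\psi_1$ induces an isomorphism $Z\to H(V_L,d_0)$. In wedge degree $2$, the equation $\psi dz=d\psi z$ reads
$$(\land^2\psi_1)(d_1z)=d_1\psi_1z+d_0\psi_2z.$$
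Thus this isomorphism carries $d_1$ to the map induced by $d_1$ in $d_0$-cohomology. Its dual is therefore a homeomorphism $H(L,\partial)\to L_X$ which preserves brackets.
\end{pf}

\end{document}
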